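\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\rh}{\mathrm h}
\newcommand{\rs}{\mathrm s}
\newcommand{\rf}{\mathrm f}
\newcommand{\at}{\mathrm{at}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\pe}{p_{\mathrm e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\renewcommand{\Re}{\operatorname{Re}}

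\title{\sc Convergence of perturbation theory for the hydrogen atom in non-relativistic QED at the physical charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the hydrogen atom in the standard model of non-relativistic quantum electrodynamics. The electron has spin and moves in the Coulomb potential, and the ultraviolet cutoff is at the Compton wave number. Neither the dipole approximation nor an infrared regularization is used. We prove that the ground state energy and the ground state projection are holomorphic, in the charge $q$ that couples to the radiation field, on the disc $|q|^2/4\pi<1/87$. Their perturbation series therefore converge at the physical value $\alpha\approx1/137$. A mass counterterm is allowed, and it may itself be expanded in $q$. We also show that the ground state is exactly two-fold degenerate at the physical charge.
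\end{abstract}

\tableofcontents

\section{Introduction}

Radiative corrections to atomic levels are computed as power series in the charge. Bethe's calculation of the Lamb shift \cite{Bethe} uses the first term of such a series, for a non-relativistic electron coupled to the photons of energy below $mc^2$. This model, the Pauli--Fierz model, is defined by a self-adjoint operator and has a ground state for every value of the charge \cite{GLL}. It is therefore a precise question whether the series converges to the true ground state energy when the constants have their physical values.

The ground state energy lies at the edge of the continuous spectrum, so regular perturbation theory does not apply. Griesemer and Hasler \cite{GH} proved analyticity in the dipole approximation. Hasler and Herbst \cite{HH} proved it for minimally coupled spinless electrons without infrared regularization, and Hasler and Lange \cite{HL} treated degenerate levels protected by a symmetry. These results hold for sufficiently small coupling. For the spin-boson and Nelson models, cluster expansions give convergence as well \cite{A,AH}. Recently Imura, Izumi, Matsuzawa and Sasaki \cite{IIMS} proved convergence at the physical charge for a free or harmonically bound spinless electron in the dipole approximation, where the Hamiltonian is quadratic and can be diagonalized. They point out that, for massless models in general, it is open whether the radius of convergence reaches physical values.

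In this paper we answer this question affirmatively for the hydrogen atom. We treat the full Pauli--Fierz Hamiltonian with spin and Coulomb potential, with Bethe's cutoff and no infrared cutoff. The radius of convergence in the fine-structure constant is at least $1/87$ (Theorem \ref{main} and Corollary \ref{cor}). The two-fold degeneracy of the ground state, proved for small charge by Hiroshima and Spohn \cite{HS}, holds for all real charges in this disc.

At the physical values the interaction is not small on the atomic scale. The second-order self-energy due to the spin is about $-2.8\cdot10^{-4}mc^2$, which is fourteen times the spectral gap of hydrogen. For complex $q$ it is a complex number of the same size, and the variational principle is not available. The proof has three parts.

First, we solve the free electron problem for the photons above $mc^2/16$, and use its left and right eigenvectors to transform the Hamiltonian by two different maps. The self-energy of these photons then cancels exactly, and what remains is small on the atomic scale also for complex $q$. Second, we lower an infrared cutoff from the atomic scale by a large factor in one step, using a resolvent estimate with weights. Third, we remove the cutoff. The minimal coupling is marginal in this regime, and we gain a power of the cutoff from a parametrix in which the commutator identity for the velocity is applied only to the singular part of the resolvent. All constants are explicit and can be checked by hand.

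Several ingredients are known. We use the transformation of Lee, Low and Pines \cite{LLP}. Comparison with the dressed free electron is standard for real charge in the study of binding energies, see e.g.\ \cite{BCVV}. Lowering the infrared cutoff shell by shell is Pizzo's method \cite{Pizzo}, adapted to non-self-adjoint operators in \cite{BBP}. The commutator identity is used for infrared bounds in \cite{BFS,GLL}, and is the infinitesimal form of the Pauli--Fierz transformation used in \cite{Sigal,BBP}. The use of an irreducible symmetry to control a degenerate level appears in \cite{HL}.

Section \ref{sec:model} defines the model and states the main theorem. Section \ref{sec:hard} contains the dressing transformation and the basic form estimate. In Section \ref{sec:IR} we control the resolvent along a sequence of infrared cutoffs, and in Section \ref{sec:proof} we pass to the limit. Section \ref{sec:ex} gives the consequences at the physical charge. The estimates for field operators are collected in Appendix \ref{app}.

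\section{Definition of the Model}\label{sec:model}

We use units in which $\hbar$, $c$ and the observed electron mass $m$ equal $1$, and $e^2=4\pi\alpha$. The one-photon space is $\mathfrak h=\{f\in L^2(\RR^3;\CC^3)\mid k\cdot f(k)=0\}$. Let $\cF$ be the boson Fock space over $\mathfrak h$, with vacuum $\Omega$ and field energy $H_\rf=d\Gamma(|k|)$, and let $\cH=L^2(\RR^3;\CC^2)\otimes\cF$. We assume the following conditions.
\begin{itemize}
\item[(H1)] $\hat\rho$ is real, measurable and radial, with $|\hat\rho(k)|\le(2\pi)^{-3/2}\mathbf 1_{\{|k|\le1\}}$.
\item[(H2)] $1/140\le\gamma\le1/130$.
\end{itemize}
With the standard basis $(\mathbf e_j)$ of $\RR^3$, set
\[
g_j(k)=\frac{\hat\rho(k)}{\sqrt{2|k|}}\Big(\mathbf e_j-\frac{k_jk}{|k|^2}\Big),\qquad
A_j(x)=a(e^{-ik\cdot x}g_j)+a^*(e^{-ik\cdot x}g_j),
\]
and $B=\nabla\times A$. The Hamiltonian is
\begin{equation}\label{H}
H(q,\nu)=\frac\nu2\big\{(p-qA(x))^2-q\,\sigma\cdot B(x)\big\}+H_\rf+V,\qquad V=-\frac{\gamma}{|x|},
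\end{equation}
where $p=-i\nabla$, $\sigma$ is the vector of Pauli matrices, and $\nu$ is the inverse bare mass. We let $(q,\nu)$ vary in
\[
\cD=D\times\{\nu\in\CC\mid|\nu-1|<1/100\},\qquad D=\{q\in\CC\mid|q|^2<4\pi/87\}.
\]
By \eqref{formbound} below, \eqref{H} defines a closed sectorial form on the form domain of $p^2+H_\rf$. The associated operators form a holomorphic family of type (B) \cite{Kato}, and they are self-adjoint for real $(q,\nu)$. Set $c_\rho=\frac12\sum_j\|g_j\|^2$ and $E_\at=-\gamma^2/2$.

\begin{Theorem}\label{main}
Assume (H1) and (H2). There are a holomorphic function $E$ on $\cD$ and a norm-holomorphic family $P$ of rank-two projections on $\cH$ with the following properties.
\begin{itemize}
\item[(i)] $H(q,\nu)P(q,\nu)=E(q,\nu)P(q,\nu)$ for all $(q,\nu)\in\cD$.
\item[(ii)] For real $(q,\nu)\in\cD$, $E(q,\nu)$ is the infimum of the spectrum of $H(q,\nu)$, and $P(q,\nu)$ is the orthogonal projection onto the whole space of ground states.
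\item[(iii)] $|E(q,\nu)-E_\at-\nu q^2c_\rho|\le10^{-3}$ on $\cD$.
\end{itemize}
\end{Theorem}

We fix some notation. Put $\cA=-qA$ and $\cB=-qB$, and write $\cA^+,\cB^+$ and $\cA^-,\cB^-$ for the creation and annihilation parts. A tilde denotes the value of an object at $(\bar q,\bar\nu)$; thus $\cA^*=\tilde\cA$. For triples $y=(y_1,y_2,y_3)$ of vectors, inner products and squared norms are summed over the components. Throughout, $\lambda=1/20$ is the constant of Lemma \ref{field}. It absorbs a factor $\nu$ whenever $\nu$ multiplies a field operator.

For $\tau\ge0$, let $\cH^\tau$ be the Hilbert space built from the photons with $|k|\ge\tau$. Let $H^\tau$ be the Wick-ordered Hamiltonian on $\cH^\tau$, with the fields restricted to these photons. In particular $H=H^0+\nu q^2c_\rho$. With $N(\psi)^2=\frac12\|p\psi\|^2+\|H_\rf^{1/2}\psi\|^2$, Lemma \ref{field} and the inequality $\ip{\psi}{|x|^{-1}\psi}\le\|\psi\|\|p\psi\|$ give
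\begin{equation}\label{formbound}
|\ip{\psi}{H^\tau\psi}-N(\psi)^2|\le0.1\,N(\psi)^2+0.06\,N(\psi)\|\psi\|.
\end{equation}

Let $h_\at=p^2/2+V-E_\at$, with normalized ground state $\varphi_\at$, and set $\mu=\gamma^2/3$. Then
\begin{equation}\label{atom}
\begin{gathered}
1.7\cdot10^{-5}\le\mu\le1.973\cdot10^{-5},\qquad \||x|\varphi_\at\|=\mu^{-1/2}\le243,\\
h_\at\ge\tfrac98\mu\ \text{ on }\varphi_\at^\perp,\qquad p^2\le5(h_\at+\mu).
\end{gathered}
\end{equation}
The last inequality says that $\frac3{10}p^2+V\ge-\frac56\gamma^2$.

\section{Dressing by the Hard Photons}\label{sec:hard}

We call a photon hard if $|k|\ge1/16$ and soft otherwise, and use the subscripts $\rh$ and $\rs$ accordingly. Thus $\cF=\cF_\rh\otimes\cF_\rs$ and $H_\rf=H_\rh+H_\rs$. Let $0<\tau<1/16$, and let $P_\rf$ be the total momentum of the hard photons. In this section and the next we conjugate all operators by the unitary $e^{iP_\rf\cdot x}$. The hard fields are then evaluated at $x=0$, and $p$ is replaced by $\pe=p-P_\rf$. Set
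\[
v_\rh=-P_\rf+\cA_\rh,\qquad \Pi=p+\cA_\rs(x),\qquad v=\Pi+v_\rh=\pe+\cA .
\]
The Hamiltonian becomes
\begin{gather}
H^\tau=K+\nu\big(\tfrac12\Pi^2+\Pi\cdot v_\rh+\tfrac12\sigma\cdot\cB_\rs\big)-c_\rs+V+H_\rs,\label{split}\\
K=\tfrac\nu2\big(\wick{v_\rh^2}+\sigma\cdot\cB_\rh\big)+H_\rh .\notag
\end{gather}
The Wick constant satisfies $|c_\rs|\le\frac34\lambda^2/256\le0.44\mu$, and $K$ acts on $\CC^2\otimes\cF_\rh$.

We write $\psi=u+w$, where $u$ contains no hard photon and $w$ contains at least one. A parameter $r\ge0$ will stand for the energy of photons below the infrared cutoff. We set
\begin{equation}\label{norms}
\begin{gathered}
\xi=\|(h_\at+\mu)^{1/2}u\|,\qquad \eta=\|(H_\rs+r)^{1/2}u\|,\\
\xi_\perp=2^{-1/2}\|\pe w\|,\qquad \eta_\perp=\|(H_\rf+r)^{1/2}w\|,\\
\|\psi\|_r^2=\xi^2+\eta^2+\xi_\perp^2+\eta_\perp^2 .
\end{gathered}
\end{equation}
This is a norm on the form domain $X$ of $H^\tau$, equivalent to the form norm. The dual norm on $X^*$ is $\|\cdot\|_{r,*}$, and $\|\cdot\|_r$ also denotes operator norms between $X$ and $X^*$. For $0\le r'\le r$,
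\begin{equation}\label{compare}
\begin{gathered}
\|w\|\le4\eta_\perp,\qquad \|(\mu+H_\rs+r)^{1/2}\psi\|\le\|\psi\|_r,\\
\|\psi\|_{r'}^2\le\|\psi\|_r^2\le\big(1+(r-r')/\mu\big)\|\psi\|_{r'}^2 .
\end{gathered}
\end{equation}

\subsection{The free electron}

Let $J=\frac12(\nu-1)\pe^2+\nu(\pe\cdot\cA+\frac12\wick{\cA^2}+\frac12\sigma\cdot\cB)$. Lemma \ref{field} and \eqref{compare} give $\|\cA^-w\|\le\lambda\eta_\perp$ and $\|\cA^+w\|\le5\lambda\eta_\perp$. Hence, for two vectors $w,w'$ with at least one hard photon,
\begin{equation}\label{J}
|\ip{w'}{Jw}|\le0.01\,\xi'_\perp\xi_\perp+\sqrt2\lambda(\xi'_\perp\eta_\perp+\eta'_\perp\xi_\perp)+(6\lambda^2+4\lambda)\eta'_\perp\eta_\perp .
\end{equation}
Here $\sqrt2\lambda\le0.0708$ and $6\lambda^2+4\lambda=0.215$. The same estimate holds on $\CC^2\otimes\cF_\rh$, with $p=0$ and no soft photons. There $K=K_0+J$ with $K_0=\frac12P_\rf^2+H_\rh$. We identify $\CC^2$ with $\CC^2\otimes\Omega_\rh$.

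\begin{Proposition}\label{hard}
There are a holomorphic function $\Sigma$ on $\cD$ and maps $\chi:\CC^2\to\CC^2\otimes\Omega_\rh^\perp$ such that $\Psi=1+\chi$ satisfies $(K-\Sigma)\Psi=0$ and
\[
|\Sigma|\le9\cdot10^{-4},\qquad\|K_0^{1/2}\chi\|\le0.036,\qquad\|\chi\|\le0.075 .
\]
Moreover $\tilde\Sigma=\bar\Sigma$, $\Sigma(0,1)=0$ and $\tilde\Psi^*v_\rh\Psi=0$.
\end{Proposition}

\begin{proof}
Let $K_\perp$ be the compression of $K$ to $\CC^2\otimes\Omega_\rh^\perp$, where $K_0\ge1/16$. On this space, for $|z|\le10^{-3}$, \eqref{J} gives
\[
\|K_0^{-1/2}(J-z)K_0^{-1/2}\|\le0.286+0.016=0.302 .
\]
The restriction of $J$ to $\CC^2$ is the map $Y=\frac\nu2(\sigma\cdot\cB_\rh^++\cA_\rh^+\cdot\cA_\rh^+)$, with values in $\CC^2\otimes\Omega_\rh^\perp$. Its one-photon part is estimated by \eqref{orth} and its two-photon part by \eqref{A1}. This gives
\[
\|K_0^{-1/2}Y\|^2\le\tfrac14\lambda^2+\tfrac38\lambda^4\le0.02505^2,\qquad
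\|K_0^{-1}Y\|^2\le\tfrac38\lambda^2+6\lambda^4\le0.0313^2 .
\]
The $2\times2$ matrix $f(z)=\tilde Y^*(K_\perp-z)^{-1}Y$ commutes with rotations, so it is a scalar. It satisfies $|f(z)|\le0.02505^2/0.698<9\cdot10^{-4}$. By Rouch\'e's theorem, $z+f(z)$ has exactly one zero $\Sigma$ in $|z|<10^{-3}$. This zero is simple, hence holomorphic in $(q,\nu)$, and uniqueness gives $\tilde\Sigma=\bar\Sigma$.

Set $\chi=-(K_\perp-\Sigma)^{-1}Y$. Then $(K-\Sigma)\Psi=0$ and $\|K_0^{1/2}\chi\|\le0.02505/0.698\le0.036$. From $K_0\chi=-Y-(J-\Sigma)\chi$ on $\CC^2\otimes\Omega_\rh^\perp$ we obtain
\[
\|\chi\|\le0.0313+4\cdot0.302\cdot0.036\le0.075 .
\]
Finally, the second quantization of $f(k)\mapsto-f(-k)$ commutes with $K$, fixes $\Psi$ and $\tilde\Psi$, and changes the sign of $v_\rh$. Hence $\tilde\Psi^*v_\rh\Psi=0$.
\end{proof}

\subsection{The dressed Hamiltonian}

Define $T(u+w)=\Psi u+w$. This is an isomorphism of $\cH^\tau$ and of $X$, with $\|T\|\le1.075$ on $\cH^\tau$. It commutes with $x$, $p$ and all operators on $\cF_\rs$. We set
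\[
L(z)=\tilde T^*(H^\tau-E_\at-\Sigma-z)\,T:X\to X^* .
\]
Then $L(z)$ is invertible if and only if $E_\at+\Sigma+z$ is in the resolvent set of $H^\tau$, and the resolvent equals $TL(z)^{-1}\tilde T^*$. Also $L(z)^*=\tilde L(\bar z)$. The main result of this section is the following.

\begin{Theorem}\label{form}
Let $|z|\le\mu$ and $r\ge0$. Let $\psi=u+w$ and $\psi'=u'+w$ be in $X$, and suppose that $u$ and $u'$ have the same values of $\xi$ and $\eta$. Then
\begin{align*}
\Re\ip{\psi'}{L(z-r)\psi}\ge{}&\Re\ip{u'}{(h_\at+H_\rs+r-z)u}\\
&-0.22\,\xi^2-\tfrac12\eta^2+\tfrac18(\xi_\perp^2+\eta_\perp^2).
\end{align*}
\end{Theorem}

\begin{proof}
By density we may assume that $w$ is in the form domain of $p^2+P_\rf^2+H_\rf$. With $S=H^\tau-E_\at-\Sigma-z+r$,
\[
\ip{\psi'}{L(z-r)\psi}=\ip{\tilde\Psi u'}{S\Psi u}+\ip{w}{S\Psi u}+\ip{\tilde\Psi u'}{Sw}+\ip{w}{Sw}.
\]
By \eqref{split} and Proposition \ref{hard}, $K-\Sigma$ drops out of the first three terms. From \eqref{atom} and Lemma \ref{field} we have
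\begin{gather*}
\|u\|\le243\xi,\qquad\|pu\|\le\sqrt5\,\xi,\qquad\|\sigma\cdot\cB_\rs^-u\|\le\eta/1280,\\
\|\cA_\rs^-u\|\le0.0125\eta,\qquad\|\cA_\rs^+u\|^2\le0.862\xi^2+0.0125^2\eta^2 .
\end{gather*}
Since the field is transversal, $|\ip{pu}{\cA_\rs^+u}|\le0.0125\sqrt5\,\xi\eta$. Expanding $\|(p+\cA_\rs^+)u\|^2$ and then adding $\|\cA_\rs^-u\|$, we get
\begin{equation}\label{Pi}
\|\Pi u\|\le2.43\xi+0.025\eta .
\end{equation}

\emph{The first term.} The contribution of $\Pi\cdot v_\rh$ vanishes by Proposition \ref{hard}. So this term equals $\ip{u'}{S_0u}+\ip{\tilde\chi u'}{S_0\chi u}$, where
\[
S_0=h_\at+H_\rs+r-z+U,\qquad U=\tfrac12(\nu-1)p^2+\nu\big(p\cdot\cA_\rs+\tfrac12\wick{\cA_\rs^2}+\tfrac12\sigma\cdot\cB_\rs\big).
\]
Estimating the four terms of $U$ in order gives
\[
|\ip{u'}{Uu}|\le0.025\xi^2+0.056\xi\eta+(0.0117\xi\eta+0.0004\eta^2)+0.1899\xi\eta .
\]
The same estimates bound $|\ip{\tilde\chi u'}{S_0\chi u}|$ by $0.075^2$ times the sum of $\xi^2+\eta^2$ and the right-hand side above. Hence the first term differs from $\ip{u'}{(h_\at+H_\rs+r-z)u}$ by at most
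\begin{equation}\label{diag}
0.031\xi^2+0.26\xi\eta+0.007\eta^2 .
\end{equation}

\emph{The second and third terms.} By \eqref{split},
\begin{align*}
\ip{w}{S\Psi u}={}&\nu\ip{\tilde\cA_\rh^-w}{\Pi u}+\nu\ip{(\tfrac12\pe+\tilde\cA_\rh+\tfrac12\tilde\cA_\rs-\tfrac12P_\rf)w}{\chi\Pi u}\\
&+\ip{w}{\{\tfrac\nu2\sigma\cdot\cB_\rs+V-(E_\at+c_\rs+z)+(H_\rs+r)\}\chi u}.
\end{align*}
We have $\|(\tilde\cA_\rh+\frac12\tilde\cA_\rs)w\|\le6\lambda\eta_\perp$. Since $|P_\rf|\le H_\rh$, we also have
\[
|\ip{P_\rf w}{\chi\Pi u}|\le\eta_\perp\|H_\rh^{1/2}\chi\|\,\|\Pi u\| .
\]
The first line is therefore bounded by
\[
\{0.0536\,\xi_\perp+(0.05+0.0225+0.0182)\eta_\perp\}\|\Pi u\| .
\]
The four terms in the second line are bounded, in order, by $\eta_\perp$ times
\[
0.0072\xi+0.0002\eta,\qquad0.0104\xi,\qquad0.004\xi,\qquad0.075\eta .
\]
Here we used Hardy's inequality $\|V\chi u\|\le2\gamma\|p\chi u\|$ and $|E_\at+c_\rs+z|\le3\mu$. Together with \eqref{Pi} this gives
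\begin{equation}\label{cross}
|\ip{w}{S\Psi u}|\le(0.131\xi+0.002\eta)\xi_\perp+(0.243\xi+0.078\eta)\eta_\perp .
\end{equation}
The third term is the complex conjugate of a term of this kind at $(\bar q,\bar\nu,\bar z)$, so it obeys the same bound.

\emph{The fourth term.} We use \eqref{J}, the inequality $-E_\at\ge0$, and
\[
|\ip{w}{Vw}|\le\gamma\|w\|\|\pe w\|\le0.05\xi_\perp^2+0.01\eta_\perp^2,\qquad|\Sigma+z|\,\|w\|^2\le0.017\eta_\perp^2 .
\]
This gives $\Re\ip{w}{Sw}\ge0.86\xi_\perp^2+0.68\eta_\perp^2$.

By $2ab\le\delta a^2+b^2/\delta$ with $\delta=0.735$ and $\delta=0.555$, twice the right-hand side of \eqref{cross} is at most
\[
0.735\xi_\perp^2+0.555\eta_\perp^2+0.13\xi^2+0.07\xi\eta+0.011\eta^2 .
\]
This leaves $\frac18(\xi_\perp^2+\eta_\perp^2)$ from the fourth term. Adding \eqref{diag}, the remaining error is $0.161\xi^2+0.33\xi\eta+0.018\eta^2$. The theorem follows from $0.33\xi\eta\le0.057\xi^2+0.48\eta^2$.
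\end{proof}

We also need a bound on the dressed velocity. Let $y^\perp$ be the part of $y$ with at least one hard photon, and put $F=(\mu+H_\rs+r)^{-1/2}$.

\begin{Lemma}\label{velocity}
Let the soft field in $v$ be any admissible field in the sense of Appendix \ref{app}. For $\phi\in X$ and every triple $y$ in $\cH^\tau$,
\[
|\ip{\tilde v\tilde T\phi}{Ty}|\le\|\phi\|_r\big(2.63\|y\|+0.12\|Fy^\perp\|\big)\le32\|\phi\|_r\|y\| .
\]
\end{Lemma}

\begin{proof}
Write $\phi=u+w$ and $y=y^0+y^\perp$. We have $\|\tilde vw\|\le\sqrt2\xi_\perp+6\lambda\eta_\perp\le1.446\|w\|_r$, and likewise
\[
\|\tilde v_\rh\tilde\Psi\|\le\sqrt{3/2}\,\lambda+1.446\cdot0.036\le0.12 .
\]
Using \eqref{Pi}, $\tilde\Psi^*v_\rh\Psi=0$, and the fact that $\tilde v_\rh\tilde\Psi$ commutes with $F$, we find
\begin{align*}
|\ip{\tilde v\tilde\Psi u}{\Psi y^0}|&\le2.445\|u\|_r\|y^0\|,\\
|\ip{\tilde v\tilde\Psi u}{y^\perp}|&\le\|u\|_r(0.183\|y^\perp\|+0.12\|Fy^\perp\|),\\
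|\ip{\tilde vw}{\Psi y^0}|&\le(\lambda+0.075\cdot1.446)\|w\|_r\|y^0\|\le0.159\|w\|_r\|y^0\|,\\
|\ip{\tilde vw}{y^\perp}|&\le1.446\|w\|_r\|y^\perp\| .
\end{align*}
The matrix with rows $(2.445,0.183)$ and $(0.159,1.446)$ has norm at most $2.63$. The second inequality follows from $\|F\|\le243$.
\end{proof}

\section{Removal of the Infrared Cutoff}\label{sec:IR}

Set
\[
\tau_0=2\mu,\quad b_0=8,\qquad\tau_n=\frac{\mu}{200}\,8^{1-n},\quad b_n=25\cdot2^{n-1}\quad(n\ge1),
\]
and $M(\zeta)=2+\mu/|\zeta|$. We write $H_n$, $\cH_n$ and $L_n$ for $H^\tau$, $\cH^\tau$ and $L$ at $\tau=\tau_n$.

\begin{Theorem}\label{induction}
For each $n\ge0$ there is a holomorphic function $E_n=E_\at+\Sigma+\ep_n$ on $\cD$ with the following properties.
\begin{itemize}
\item[(a)] $|\ep_0|\le0.22\mu$, and $|\ep_n-\ep_{n-1}|\le\tau_n/4$ for $n\ge1$.
\item[(b)] $E_n$ is an isolated eigenvalue of $H_n$, with $\tilde E_n=\bar E_n$ and $E_n(0,1)=E_\at$. Its Riesz projection $P_n$ is holomorphic on $\cD$, has rank two, and satisfies $H_nP_n=E_nP_n$.
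\item[(c)] If $|\zeta|\le\tau_{n+1}/2$, $r\ge0$ and $\zeta\ne r$, then $L_n(\ep_n+\zeta-r)$ is invertible and
\[
\|L_n(\ep_n+\zeta-r)^{-1}\|_r\le b_nM(\zeta-r).
\]
\end{itemize}
\end{Theorem}

By (a), the points $z=\ep_n+\zeta$ in (c) satisfy $|z|\le0.23\mu$. We prove the theorem by induction, using the next lemma to obtain (b).

\begin{Lemma}\label{rank}
Let $c$ be holomorphic on $\cD$, with $\tilde c=\bar c$ and $c(0,1)=E_\at$, and let $0<\varrho<\min\{\tau_n,\mu\}$. Suppose that the circle with center $c$ and radius $\varrho$ lies in the resolvent set of $H_n$ for all $(q,\nu)\in\cD$. Then the spectrum inside the circle is a single point $E_n$, which is holomorphic on $\cD$ and satisfies (b).
\end{Lemma}

\begin{proof}
The Riesz projection $P_n$ of the circle is holomorphic. Its rank is therefore constant, and it equals two at $(0,1)$. The group $SU(2)$ acts on $\cH_n$ by rotations and commutes with $H_n$. The element $-1$ acts as $-1$, so the two-dimensional representation on the range of $P_n$ is irreducible. By Schur's lemma $H_n$ acts there as the scalar $E_n=\frac12\operatorname{tr}H_nP_n$. The relation $\tilde E_n=\bar E_n$ follows from $\tilde H_n=H_n^*$.
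\end{proof}

\subsection{The atomic scale}

Let $Q$ be the orthogonal projection onto $\varphi_\at\otimes\CC^2\otimes\Omega_\rh\otimes\cF_\rs$.

\begin{Lemma}\label{R}
Let $|z|\le\mu$, $\Re z\le0.39\mu$ and $r\ge0$. Then $L_n(z-r)+\mu Q$ is invertible, and its inverse has norm $\|\cdot\|_r$ at most $8$.
\end{Lemma}

\begin{proof}
Since $0.655\cdot\frac98\ge0.345+0.39$, we have $h_\at+\mu Q-\Re z\ge0.345(h_\at+\mu)$ on vectors without hard photons. Theorem \ref{form} with $\psi'=\psi$ gives
\[
\Re\ip{\psi}{(L_n(z-r)+\mu Q)\psi}\ge\tfrac18\|\psi\|_r^2 ,
\]
and the Lax--Milgram theorem applies.
\end{proof}

\begin{Lemma}\label{start}
Theorem \ref{induction} holds for $n=0$.
\end{Lemma}

\begin{proof}
Let $|z|\le\mu$ and $\Re z\le0.39\mu$. Write $u=u_0+u_1$, where $u_0$ is the component in $\varphi_\at\otimes\CC^2\otimes\Omega$. On the joint spectral support of $u_1$, either $h_\at\ge\frac98\mu$ or $H_\rs\ge2\mu$. In both cases
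\[
0.655\,h_\at+0.375(H_\rs+r)\ge0.345\mu+\Re z .
\]
Apply Theorem \ref{form} with $u'=\theta u_0+u_1$, where $|\theta|=1$ and $\bar\theta(r-z)=|r-z|$. Then $\|\psi'\|_r=\|\psi\|_r$ and
\[
\Re\ip{\psi'}{L_0(z-r)\psi}\ge\big(|z-r|-0.22\mu-\tfrac r2\big)\|u_0\|^2+\tfrac18\|u_1+w\|_r^2 .
\]
The same holds for the adjoint, and $\|u_0\|_r^2=(\mu+r)\|u_0\|^2$. Hence $L_0(z-r)$ is invertible if $|z-r|>0.22\mu+r/2$, and
\begin{equation}\label{eight}
\|L_0(z-r)^{-1}\|_r\le8\qquad\text{if }|z-r|\ge0.345\mu+0.625r .
\end{equation}
Lemma \ref{rank}, with $c=E_\at+\Sigma$ and $\varrho=0.35\mu$, now gives (a) and (b).

The function $(z-\ep_0)L_0(z)^{-1}$ is holomorphic for $|z|\le0.35\mu$. By \eqref{eight} and the maximum principle, its norm $\|\cdot\|_0$ is at most $0.57\mu\cdot8=4.56\mu$ there. Using \eqref{eight} outside this disc, we obtain
\begin{equation}\label{zero}
\|L_0(z)^{-1}\|_0\le4.56\,M(z-\ep_0)\qquad(|z|\le\mu,\ \Re z\le0.39\mu,\ z\ne\ep_0).
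\end{equation}
Now let $|z|\le0.23\mu$. If $r\le0.6\mu$, we apply \eqref{zero} at $z-r$ and lose a factor $1.6$ by \eqref{compare}. If $r>0.6\mu$, we apply \eqref{eight} to the pair $(z-0.6\mu,\ r-0.6\mu)$ and get $\|L_0(z-r)^{-1}\|_r\le1.6\cdot8$. Both bounds are at most $8M(z-r-\ep_0)$, which proves (c).
\end{proof}

\subsection{Adding a shell of photons}

Assume that Theorem \ref{induction} holds up to $n$. Put $\tau=\tau_n$, $\tau'=\tau_{n+1}$ and $b=b_n$. Then $\cH_{n+1}=\cH_n\otimes\cF_\sh$, where $\cF_\sh$ is the Fock space of the shell $\tau'\le|k|<\tau$, with field energy $H_\sh$. In the rest of this section, $\cA$ and $\cB$ are the fields of this shell and $v$ is the velocity belonging to $H_n$. We consider parameters satisfying
\begin{equation}\label{region}
|\zeta|\le\tau'/2,\qquad r\ge0,\qquad|\zeta-r|\ge\tau'/4,
\end{equation}
and write $L_{n+1}(\ep_n+\zeta-r)=L+W$, where
\[
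L=L_n(\ep_n+\zeta-r-H_\sh),\qquad W=\nu\,\tilde T^*\big(v\cdot\cA+\tfrac12\wick{\cA^2}+\tfrac12\sigma\cdot\cB\big)T .
\]
Both $L$ and the norm $\|\cdot\|_r$ decompose over the spectral values $t\in\{0\}\cup[\tau',\infty)$ of $H_\sh$. On the fiber $t$ they are obtained from the corresponding objects on $\cH_n$ by replacing $r$ with $r+t$. By \eqref{region},
\begin{equation}\label{distance}
|\zeta-r-t|\ge\max\{|\zeta-r|,\ t/2\}.
\end{equation}
So $G=L^{-1}$ exists by (c), and its norm on the fiber $t$ is at most $bM(\zeta-r-t)$. We abbreviate $M_*=M(\zeta-r)$, so that $M(\zeta-r-t)\le M_*$.

\begin{Lemma}\label{step}
Suppose that $L+W$ is invertible under \eqref{region}, and that $\|(L+W)^{-1}\|_r\le\kappa bM_*$ if in addition $|\zeta-r|\ge\tau'/2$. Then Theorem \ref{induction} holds for $n+1$, provided that
\[
b_{n+1}\ge\tfrac32(1+\tau'/\mu)^2\kappa b .
\]
\end{Lemma}

\begin{proof}
Take $r=0$. The annulus $\tau'/4\le|z-E_n|\le\tau'/2$ lies in the resolvent set of $H_{n+1}$, so Lemma \ref{rank} gives (a) and (b).

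Let $|z-\ep_{n+1}|\le\tau_{n+2}/2$ and $\zeta=z-\ep_n$. Then $|\zeta|\le\tau'/2$. If $|\zeta-r|\ge\tau'/2$, then $M_*\le\frac32M(z-r-\ep_{n+1})$, and (c) follows.

If $|\zeta-r|<\tau'/2$, then $r<\tau'$. The maximum principle on the disc $|z'-\ep_n|\le\tau'/2$ gives
\[
|z'-\ep_{n+1}|\,\|L_{n+1}(z')^{-1}\|_0\le\tfrac34\tau'\,\kappa bM(\tau'/2)=\tfrac32\kappa b(\mu+\tau').
\]
We take $z'=z-r$ and pass to the norm $\|\cdot\|_r$ by \eqref{compare}, which costs a factor $1+\tau'/\mu$.
\end{proof}

\subsection{The first shell}

\begin{Lemma}\label{first}
For $n=0$, the hypothesis of Lemma \ref{step} holds with $\kappa=2$.
\end{Lemma}

\begin{proof}
Let $\mathsf M=M(\zeta-r-H_\sh)$. Then $\|\mathsf M^{-1/2}G\mathsf M^{-1/2}\|_r\le8$, and \eqref{distance} gives
\begin{equation}\label{weight}
\mathsf M\le M_*,\qquad H_\sh\mathsf M\le2(\mu+H_\sh)\le2F^{-2}.
\end{equation}
We have $W=W^-+(\tilde W^-)^*$, where
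\[
W^-=\nu\,\tilde T^*\big\{(v+\tfrac12\cA)\cdot\cA^-+\tfrac12\sigma\cdot\cB^-\big\}T .
\]
Apply Lemma \ref{velocity} to $v+\frac12\cA$ with $y=\cA^-\psi$, and use \eqref{A1} and \eqref{A2}. The spin term adds at most $\frac12\,1.075^2\tau\mu^{-1/2}\le0.01$ to the constant $2.63$. We obtain
\[
|\ip{\phi}{W^-\psi}|\le\lambda\tau^{1/2}\|\phi\|_r\big(2.64\|H_\sh^{1/2}\psi\|+0.12\sqrt3\,\|H_\sh^{1/2}F\psi^\perp\|\big).
\]
By \eqref{weight} and \eqref{compare},
\[
\|\mathsf M^{1/2}W^-\mathsf M^{1/2}\|_r\le\sqrt2\,(2.64+0.48\sqrt3)\lambda\tau^{1/2}M_*^{1/2}\le4.91\,\lambda\tau^{1/2}M_*^{1/2}.
\]
Since $\tau^{1/2}\le6.29\cdot10^{-3}$, it follows that
\[
8\,\|\mathsf M^{1/2}W\mathsf M^{1/2}\|_r\le0.0248\,M_*^{1/2}.
\]
Under \eqref{region} we have $M_*\le802$, so the right-hand side is less than $1$. If $|\zeta-r|\ge\tau'/2$, then $M_*\le402$, and it is at most $1/2$. The Neumann series for $\mathsf M^{1/2}(L+W)\mathsf M^{1/2}$ proves the claim.
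\end{proof}

\subsection{The remaining shells}

The estimate in the last proof does not improve as $\tau\to0$. For $n\ge1$ we use the identity $i[H_n,x]=\nu v$ instead.

\begin{Lemma}\label{ward}
For $n\ge1$, the hypothesis of Lemma \ref{step} holds with $\kappa=1.15$. Moreover, with a numerical constant $C$,
\begin{equation}\label{difference}
\|(L+W)^{-1}-G\|_r\le C(b\tau+\tau^{1/2})\,bM_*\qquad\text{under \eqref{region}}.
\end{equation}
\end{Lemma}

\begin{proof}
We have $b\ge25$, $\tau'=\tau/8$, $b\tau\le\mu/8$ and $\tau^{1/2}\le3.2\cdot10^{-4}$. Put $\Theta=(H_\sh+\tau)^{1/2}$ and $R=(L+\mu Q)^{-1}$. Lemma \ref{R}, applied on each fiber, gives $\|R\|_r\le8$. The singular part of the resolvent is $G_1=G-R$. It satisfies
\[
G_1=\mu RQG,\qquad LG_1=\mu QR .
\]

\emph{Step 1: localization of $G_1$.} We work on the fiber $t$, where $Q:X\to X^*$ has norm at most $(\mu+r+t)^{-1}$. The two formulas for $G_1$ and the bound $bM\ge50$ show that
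\[
\|G_1\|_{r+t}\le\beta(t):=bM(\zeta-r-t)\min\Big\{1.2,\ \frac{8\mu}{\mu+r+t}\Big\}.
\]
Let $\psi=G_1f$ with $\|f\|_{r+t,*}=1$. Then
\begin{equation}\label{xeq}
(L+\mu Q)x_j\psi=\mu x_jQRf-i\nu\tilde T^*v_jT\psi+\mu Qx_j\psi .
\end{equation}
To justify this, first replace $x_j$ by $x_j(1+\delta|x|^2)^{-1/2}$. The gradient of this function is bounded uniformly in $\delta$, so the resulting right-hand side is bounded in $X^*$. Applying $R$ and letting $\delta\to0$, we get $x_j\psi\in X$ and \eqref{xeq}.

We estimate the three terms of \eqref{xeq} as triples in $X^*$. By \eqref{atom}, the first is at most $8\mu^{1/2}/(\mu+r+t)\le0.14\mu^{-1/2}\beta(t)$, and the third is at most $\mu^{-1/2}\beta(t)$. By Lemma \ref{velocity} at $(\bar q,\bar\nu)$ and \eqref{compare}, the second is at most $1.01(2.63+0.48)\mu^{-1/2}\beta(t)$. Applying $R$ gives
\[
\|xG_1\|_{r+t}\le35\mu^{-1/2}\beta(t).
\]
By \eqref{distance}, $(t+\tau)/|\zeta-r-t|\le32$. We use the second entry of the minimum for the term $2$ of $M$, and the first entry for the other term. This gives the first of the bounds
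\[
(t+\tau)\beta(t)\le(16+38.4)b\mu\le55b\mu,\qquad(t+\tau)^{1/2}\beta(t)\le3.1\mu^{1/2}bM_* ,
\]
and the second follows by replacing the minimum with the geometric mean. Returning to the whole space, for $\|f\|_{r,*}=1$ we have
\begin{equation}\label{loc}
\begin{gathered}
\|\Theta^2|x|G_1f\|\le1925\,b,\qquad\|\Theta^2G_1f\|\le0.245\,b,\\
\|\Theta xG_1f\|_r\le109\,bM_* .
\end{gathered}
\end{equation}

\emph{Step 2: decomposition of $W$.} Let $\Lambda=x\cdot\cA(0)$, which commutes with $T$ and $\tilde T^*$. Then $W=i[L,\Lambda]+W'$, where
\[
W'=\tilde T^*\big\{\nu v\cdot(\cA(x)-\cA(0))-x\cdot i[H_\sh,\cA(0)]+\tfrac\nu2\wick{\cA^2}+\tfrac\nu2\sigma\cdot\cB\big\}T .
\]
We estimate the terms containing $v$ by Lemma \ref{velocity}. In the other terms, the maps $T$, $\tilde T^*$ and the embedding of $\cH_{n+1}$ into $X^*$ cost a factor $1.075^2\cdot243\le281$. In $W$ we combine $v\cdot\cA$ and $\frac12\cA^2$ into $(v+\frac12\cA)\cdot\cA$, which leaves a Wick constant of size at most $\frac34\lambda^2\tau^2$. By \eqref{A4} and $\Theta\ge\tau^{1/2}$,
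\begin{equation}\label{Wbounds}
\begin{aligned}
\|W\psi\|_{r,*}&\le6\tau^{1/2}\|\Theta\psi\|,\\
\|W'\psi\|_{r,*}&\le20\tau\|\Theta^2|x|\psi\|+31\tau\|\Theta^2\psi\|,\\
\|W\Lambda\psi\|_{r,*}&\le0.75\tau\|\Theta^2|x|\psi\| .
\end{aligned}
\end{equation}
The squared norm $\|\cdot\|_r^2$ is the form of $H_\sh$ plus an operator on $\cH_n$ bounded below by $\mu$. So \eqref{A3} gives $\|\Lambda\psi\|_r\le2.5\sqrt3\,\lambda\tau^{1/2}\|\Theta x\psi\|_r$, and by \eqref{loc},
\begin{equation}\label{LamG}
\|\Lambda G_1\|_r\le24\tau^{1/2}bM_*\le0.008\,bM_* .
\end{equation}
In particular $\Lambda G_1$ maps $X^*$ into $X$. The decomposition of $W$ therefore holds on the range of $G_1$, as one sees by testing with finite-particle vectors of compact support in $x$.

\emph{Step 3: the parametrix.} Using $G=R+G_1$ and $LG_1=\mu QR$, we find
\[
(L+W)(G-i\Lambda G_1)=1+Z,\qquad Z=WR-i\mu\Lambda QR+(W'-iW\Lambda)G_1 .
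\]
By \eqref{Wbounds}, $\|WR\|_r\le48\tau^{1/2}$. By \eqref{atom} and \eqref{A4}, $\|\mu\Lambda QR\|_r\le16\lambda\tau^{1/2}$. By \eqref{Wbounds} and \eqref{loc}, the last term has norm at most $(20.75\cdot1925+31\cdot0.245)b\tau$. Altogether,
\[
\|Z\|_r\le50\tau^{1/2}+4\cdot10^4\,b\tau\le0.12 .
\]
Thus $(G-i\Lambda G_1)(1+Z)^{-1}$ is a right inverse of $L+W$. The adjoint of $L+W$ is the same operator at $(\bar q,\bar\nu,\bar\zeta)$, so it is surjective too. Hence $L+W$ is invertible. By \eqref{LamG}, its inverse has norm at most $(1.008/0.88)bM_*\le1.15\,bM_*$. The formula for the inverse also gives \eqref{difference}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{induction}]
Lemma \ref{start} starts the induction. Lemmas \ref{step} and \ref{first} give the case $n=1$, because $\frac32\cdot1.005^2\cdot2\cdot8\le25$. Lemmas \ref{step} and \ref{ward} give all further cases, because $\frac32\cdot1.005^2\cdot1.15\le2$.
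\end{proof}

\section{Holomorphy of the Ground State and its Energy}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
We undo the conjugation by $e^{iP_\rf\cdot x}$, which does not depend on $(q,\nu)$. Write $\cH=\cH_n\otimes\cF_n^<$, where $\cF_n^<$ is the Fock space of the photons below $\tau_n$, with field energy $H_n^<$. Let $\hat P_n$ be the tensor product of $P_n$ with the vacuum projection of $\cF_n^<$.

Integrate \eqref{difference}, with $r=0$, over the circle $|\zeta|=\tau_{n+1}/2$. By Theorem \ref{induction}(c), only the fiber $t=0$ contributes to the integral of $G$. We obtain
\[
\|\hat P_{n+1}-\hat P_n\|\le C'(b_n^2\tau_n+b_n\tau_n^{1/2})\le C''2^{-n/2},
\]
uniformly on $\cD$. Hence $\hat P_n$ converges uniformly to a holomorphic family $P$ of rank-two projections. By Theorem \ref{induction}(a), $E_n$ converges uniformly to a holomorphic function $E_\infty$, and
\[
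|E_\infty-E_\at|\le9\cdot10^{-4}+0.23\mu\le10^{-3}.
\]
Set $E=E_\infty+\nu q^2c_\rho$. This proves (iii).

Write $H^0=H_n+H_n^<+W_n$. By Lemma \ref{field}, the form $W_n$ is bounded by a constant times $\tau_n^{1/2}(p^2+H_\rf+1)$. In view of \eqref{formbound}, $H_n+H_n^<$ converges to $H^0$ in the norm resolvent sense. Passing to the limit in $(H_n+H_n^<+1)^{-1}\hat P_n=(E_n+1)^{-1}\hat P_n$ gives (i).

Now let $(q,\nu)$ be real and $n\ge1$. Then $P_n$ and $P$ are orthogonal projections, and Theorem \ref{induction}(c) implies
\begin{equation}\label{gap}
H_n-E_n\ge\frac{\tau_n}{16}(1-P_n).
\end{equation}
By norm resolvent convergence, $E_\infty$ is the infimum of the spectrum of $H^0$. The trial vectors in the range of $\hat P_n$ and in $\varphi_\at\otimes\CC^2\otimes\Omega$ show that $E_\infty\le E_n$ and $E_\infty\le0$.

Let $\Phi$ be any normalized ground state. By \eqref{formbound}, $N(\Phi)\le1/15$. Lemma \ref{field} then gives $\|(p+\cA)\Phi\|\le0.17$ for every admissible field $\cA$. Put $y=\|(H_n^<)^{1/2}\Phi\|$. Splitting $W_n$ as in the proof of Lemma \ref{first}, we find
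\[
|\ip{\Phi}{W_n\Phi}|\le2\lambda\tau_n^{1/2}(0.17+\tau_n/2)\,y\le y^2+10^{-4}\tau_n .
\]
Together with \eqref{gap} this yields
\[
\frac{\tau_n}{16}\|(1-P_n\otimes1)\Phi\|^2+y^2\le E_\infty-E_n-\ip{\Phi}{W_n\Phi}\le y^2+10^{-4}\tau_n .
\]
So $\|(P_n\otimes1)\Phi\|^2\ge0.99$. The vacuum projection of $\cF_n^<$ tends strongly to $1$ on $\cH$, and therefore $\|P\Phi\|^2\ge0.99$. No nonzero ground state is orthogonal to the range of $P$, which proves (ii).
\end{proof}

\section{Examples}\label{sec:ex}

We take $\gamma=\alpha\approx1/137.036$ and Bethe's cutoff $\hat\rho=(2\pi)^{-3/2}\mathbf 1_{\{|k|\le1\}}$, for which $c_\rho=1/(8\pi^2)$. The disc $D$ contains $\{|q|\le5e/4\}$.

\begin{Corollary}\label{cor}
Let $\nu(q)$ be holomorphic on $D$ and real for real $q$, with $|\nu(q)-1|<1/100$. Then the Maclaurin series of the ground state energy and the ground state projection of $H(q,\nu(q))$ converge absolutely on $D$, and in particular at $q=-e$. There are also vectors $\Phi_\pm(q)$ whose Maclaurin series converge absolutely on $D$ and which, for real $q$, form an orthonormal basis of the ground states.
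\end{Corollary}

\begin{proof}
The first statement follows from Theorem \ref{main}. Write $P(q)=P(q,\nu(q))$. The solution of $U'=[P',P]U$, $U(0)=1$, is holomorphic on $D$, is unitary for real $q$, and satisfies $U(q)P(0)=P(q)U(q)$ \cite[Ch.~II, \S4.2 and \S6.2; Ch.~VII, \S1.3]{Kato}. Apply $U(q)$ to an orthonormal basis of the range of $P(0)$.
\end{proof}

For small $q$, $E_n$ and $P_n$ are given by Rayleigh--Schr\"odinger theory for the Wick-ordered Hamiltonian with infrared cutoff $\tau_n$. Their convergence is uniform on $\cD$. So, after the Wick constant is restored, the coefficients in Corollary \ref{cor} for the energy and the projection are the usual perturbative coefficients with the infrared cutoff removed.

\begin{Example}
Let $\nu=1$. Conjugation by $\Gamma(-1)$ changes the sign of $q$, so the energy is even in $q$. By Theorem \ref{main}(iii) and Cauchy's estimate, the ground state energy at the physical charge is
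\[
E(-e,1)=-\frac{\gamma^2}2+\frac{\alpha}{2\pi}+\sum_{j\ge1}c_j(\gamma)\alpha^j,\qquad|c_j(\gamma)|\le10^{-3}\cdot87^j .
\]
Truncation after the term $j=n$ gives an error of at most $2\cdot10^{-3}(0.635)^n\,mc^2$.
\end{Example}

\begin{Example}
The bare mass used in \cite{IIMS} corresponds to the constant $\nu=(1-4\alpha/3\pi)^{-1}\approx1.0031$, which is allowed in Corollary \ref{cor}. One may also expand this counterterm together with the interaction, by taking $\nu(q)=(1-q^2/3\pi^2)^{-1}$. Then $|\nu(q)-1|<0.005$ on $D$, so the resulting series converge at $q=-e$ as well.
\end{Example}

\begin{Remark}
As in \cite{HH}, the expansion is in the coupling to the radiation field, with the Coulomb potential held fixed. A power series that also expands the potential cannot be expected: for a spinless electron and $\gamma=\alpha\to0$, the energy contains a term $\alpha^5\log\alpha$ \cite{BCVV,BV}. The value $1/87$ is a lower bound, and we do not determine the exact radius of convergence. The vectors $\Phi_\pm(q)$ have unit length for real $q$; we do not prove convergence for the normalization by the vacuum component used in \cite{IIMS}.
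\end{Remark}

\appendix
\section{Estimates for field operators}\label{app}

Let $\mathcal S\subset\{|k|\le\tau\}$ be a radial set, where $\tau\le1$, and let $H'$ be the energy of the photons in $\mathcal S$. We call a field \emph{admissible} if it is obtained by replacing $\hat\rho$ with $\theta\hat\rho$, where $\theta$ is radial, takes values in $[0,1]$ and vanishes outside $\mathcal S$. All estimates below hold for admissible fields and $(q,\nu)\in\cD$. They remain valid when the left-hand side is multiplied by $|\nu|$.

We have $1.01^2|q|^2/(6\pi^2)\le\lambda^2$ on $D$. Let $g_j$ now denote the form factors of an admissible field. For a radial function $f\ge0$, angular integration shows that $\ip{g_i}{fg_j}=0$ for $i\ne j$, and that
\begin{equation}\label{orth}
1.01^2|q|^2\ip{g_j}{fg_j}\le\lambda^2\int_0^\tau\omega f(\omega)\,d\omega .
\end{equation}
The form factors of $B_j$ are orthogonal in the same way, and satisfy \eqref{orth} with $\omega^3$ in place of $\omega$.

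\begin{Lemma}\label{field}
We have
\begin{equation}\label{A1}
\begin{gathered}
\|\cA^-\psi\|\le\lambda\tau^{1/2}\|H'^{1/2}\psi\|,\qquad
\|\cA^+\psi\|\le\lambda\tau^{1/2}\|(H'+\tfrac32\tau)^{1/2}\psi\|,\\
\|\sigma\cdot\cB^-\psi\|\le\lambda\tau^{3/2}\|H'^{1/2}\psi\| .
\end{gathered}
\end{equation}
If $\tau\le2\mu$ and $F=(\mu+H_\rs+r)^{-1/2}$, then
\begin{equation}\label{A2}
\|F\cA^-\psi\|\le\sqrt3\,\lambda\tau^{1/2}\|H'^{1/2}F\psi\| .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $x$. The functions $|k|^{-1/2}e^{-ik\cdot x}g_j$ are orthogonal, so Bessel's inequality and \eqref{orth} give
\[
\sum_j\|\cA_j^-\psi\|^2\le\lambda^2\tau\int_{\mathcal S}|k|\,\|a(k)\psi\|^2dk=\lambda^2\tau\|H'^{1/2}\psi\|^2 .
\]
The commutation relations add at most $\frac32\lambda^2\tau^2\|\psi\|^2$ for $\cA^+$. For $\cB^-$ the constant $\lambda^2\tau$ becomes $\lambda^2\tau^3/3$, and $\|\sigma\cdot y\|\le\sqrt3\|y\|$. For \eqref{A2}, apply Bessel's inequality to $Fa(k)\psi$. The pull-through formula and $|k|\le2\mu$ give $\|Fa(k)\psi\|\le\sqrt3\|a(k)F\psi\|$.
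\end{proof}

\begin{Lemma}
Let $\Theta=(H'+\tau)^{1/2}$. Let $f$ be supported in $\mathcal S$, and put $C_f=\||k|^{-1/2}f\|$ and $Y=a(f)+a^*(f)$. For $c\ge\tau$,
\begin{equation}\label{A3}
\|Y\psi\|\le2C_f\|\Theta\psi\|,\qquad\|(H'+c)^{1/2}Y\psi\|\le2.5\,C_f\|\Theta(H'+c)^{1/2}\psi\| .
\end{equation}
Consequently, with $\Lambda=x\cdot\cA(0)$,
\begin{equation}\label{A4}
\begin{aligned}
\|\cA\psi\|&\le3.5\lambda\tau^{1/2}\|\Theta\psi\|,\\
\|\sigma\cdot\cB\psi\|&\le3.5\lambda\tau^{3/2}\|\Theta\psi\|,\\
\|\wick{\cA^2}\psi\|&\le16.5\lambda^2\tau\|\Theta^2\psi\|,\\
\|(\cA(x)-\cA(0))\psi\|&\le2\lambda\tau^{3/2}\|\Theta|x|\psi\|,\\
\|x\cdot[H',\cA(0)]\psi\|&\le1.16\lambda\tau^{3/2}\|\Theta|x|\psi\|,\\
\|\Lambda\psi\|&\le2\lambda\tau^{1/2}\|\Theta|x|\psi\|,\\
\|\Theta\Lambda\psi\|&\le2.5\lambda\tau^{1/2}\|\Theta^2|x|\psi\| .
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
Since $\|f\|^2\le\tau C_f^2$, both $\|a(f)\psi\|$ and $\|a^*(f)\psi\|$ are at most $C_f\|\Theta\psi\|$. Annihilating a photon lowers $(H'+c)^{1/2}$, and creating one raises it by at most a factor $\sqrt2$. Taking absolute values of $f$ and of the wave functions in a polarization basis, we get the second bound in \eqref{A3} with the constant $1+\sqrt2$.

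For \eqref{A4}, fix $x$ and apply \eqref{A3} to each component. By \eqref{orth}, $C_f^2$ is at most $\lambda^2\tau$ for $\cA_j$ and at most $\lambda^2\tau^3/3$ for $\cB_j$. It is at most $\lambda^2\tau|x|^2$ for $\Lambda$, and at most $\lambda^2\tau^3|x|^2/3$ for $\cA_j(x)-\cA_j(0)$ and for $x\cdot i[H',\cA(0)]$. For $\wick{\cA^2}$, apply both bounds in \eqref{A3} to each $\cA_j^2$, and add the Wick constant, which is at most $\frac32\lambda^2\tau^2$.
\end{proof}

\end{document}
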